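\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,thmtools,thm-restate,xspace}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{que*}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BF}{\texttt{BF}\xspace}

\title{Dynamic Edge Orientation on Low-Arboricity Graphs:\\ A Short Proof of the $\log\log n$ Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hiken and Wein recently proved that a fully dynamic $n$-node graph of arboricity at most $\alpha$ can be kept oriented with out-degree at most $5\alpha-2$ using $O(\alpha\log\log n)$ amortized edge flips. Their proof, and the two improvements that followed it, construct an offline sequence of orientations from a hierarchy of subgraphs.

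We give a short proof that constructs neither. It is a direct double count of the flips made by Brodal and Fagerberg's online algorithm, and it gives out-degree $3\alpha-1$ with $O(\log\log n)$ amortized flips. Its only tool is an elementary lemma about a binary search that may stop early at random.
\end{abstract}

\section{Introduction}

In the \emph{dynamic edge orientation problem}, posed by Brodal and Fagerberg~\cite{bf}, edges are inserted into and deleted from an initially empty graph on $n$ nodes. The task is to keep the edges directed so that all out-degrees are small, while \emph{flipping} (reversing) few edges.

An orientation with all out-degrees at most $\Delta$ is a \emph{$\Delta$-orientation}. The graph is promised to have \emph{arboricity} at most $\alpha$ at all times, which means that its edges can be split into $\alpha$ forests~\cite{nw}. Directing every tree toward a root shows that such a graph has an $\alpha$-orientation, and hence at most $\alpha n$ edges. We use nothing else about arboricity.

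\subsection{Prior Work on Dynamic Edge Orientation}

Brodal and Fagerberg's algorithm, \BF, has a threshold $\Delta$. It gives each new edge an arbitrary direction. Then, as long as some node has out-degree greater than $\Delta$, it \emph{resets} such a node, that is, it flips all of the node's out-edges. They showed that \BF is competitive with any offline sequence of orientations of out-degree at most, say, $\Delta/3$, and deduced a bound of $O(\log n)$ amortized flips for $\Delta=O(\alpha)$. Kowalik~\cite{kow} and He, Tang, and Zeh~\cite{htz} obtained fewer flips at the price of a larger out-degree. The first sublogarithmic bound at constant out-degree is the following.

\begin{thm}[Hiken and Wein~\cite{hw}]\label{thm:hw}
Suppose that a sequence $U$ of edge insertions and deletions takes the empty graph $G_0$ on $n$ nodes through graphs $G_1,\dots,G_{|U|}$, each of arboricity at most $\alpha$. Then $G_0,\dots,G_{|U|}$ can be given $(5\alpha-2)$-orientations with $O(|U|\cdot\alpha\log\log n)$ flips in total.
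\end{thm}

Two improvements have appeared since. Dhulipala~\cite{dhu} removed the factor $\alpha$, obtaining $O(\log\log(n/\alpha))$ amortized flips on simple graphs, with out-degree $4\alpha$ offline and $9\alpha$ for \BF. Domingues, Erman, Nguyen, and Solomon~\cite{dens} obtained out-degree $O_k(\alpha)$ with $O_k(\log^{(k+1)}n)$ flips for every fixed $k\ge1$, where $\log^{(j)}$ is the $j$-fold iterated logarithm.

\subsection{The Main Question}

The proofs in \cite{hw} and \cite{dhu} have the same stages. They attach a subgraph to each interval of a binary tree over time, bound the sizes and overlaps of these subgraphs, and bound the lengths of augmenting paths in a batch. They then combine these estimates in a recursive offline construction, which is transferred to \BF by competitiveness. The proof in \cite{dens} applies such a hierarchy recursively. Since \BF itself takes two sentences to describe, one may hope for less.

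\begin{que*}
Can the flips of \BF be bounded directly, without building any offline orientation?
\end{que*}

\subsection{Our Result}

They can, and the direct count also gives a smaller out-degree.

\begin{restatable}{thm}{main}\label{thm:main}
Let $U$ be as in Theorem~\ref{thm:hw}, and let $\Delta\ge3\alpha-1$. Then \BF with threshold $\Delta$ terminates after every update and makes $O(|U|\log\log n)$ flips in total. The implied constant is absolute.
\end{restatable}

Since $5\alpha-2\ge3\alpha-1$ for all $\alpha\ge1$, the orientations that \BF holds between updates prove Theorem~\ref{thm:hw}, with a factor of $\alpha$ to spare. Taking $\Delta=11\alpha$ gives the bound on \BF from which \cite{hw} derives its applications to adjacency queries and maximal matching. We do not recover the finer dependence on $n$ in \cite{dhu,dens}.

\paragraph{Sources of the ideas.}
As in \cite{hw}, our $\log\log n$ is the logarithm of the height of a binary tree over time. What we do with the tree is adapted from differential privacy. Walking down a tree over an ordered domain and choosing a level at random is how Kaplan et al.~\cite{klmns} approach the private interior point problem of Bun et al.~\cite{bnsv}. Stability under a change of one in all cumulative counts is studied by Cohen et al.~\cite{clnss}. Our comparison of two searches, which shifts a threshold by one and pays only at the stopping step, is the standard argument for the sparse vector technique~\cite{dnrrv}. No result from these papers is needed.

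\subsection{Notation}

Graphs may have parallel edges but no loops, and $\alpha$ is a positive integer. Every insertion creates a new edge, even between nodes that were adjacent before, so each edge is present during a single interval of time. We write $[N]=\{1,\dots,N\}$. Inside $O(\cdot)$, logarithms are taken to be at least $1$.

\section{Technical Overview}

Consider $N$ consecutive resets, which make $F$ flips on a set of $m$ edges. Each reset flips at least $\Delta+1\ge3\alpha$ edges, so $F\ge3\alpha N$.

\paragraph{A static graph.}
Suppose first that the graph does not change. The flips of an edge are made by its two endpoints in alternation. So if the edge is flipped $r$ times, each endpoint is reset at least $(r-1)/2$ times. Fix an $\alpha$-orientation and charge every edge to its tail. This gives $F-m\le2\alpha N\le\frac23F$, and therefore $F\le3m$.

\paragraph{A dynamic graph.}
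Now no single $\alpha$-orientation is available, so we charge separately at each moment. Every node spreads two units of weight per reset over time, and every edge spreads about one unit per flip over its lifetime. The static argument goes through if, at every moment, an edge weighs little more than either of its endpoints. We cannot simply leave the weight where the resets and flips occur, because two nodes are never reset at the same moment.

Instead, each unit of weight looks for its own moment by binary search, and may stop early. The probability of stopping at a given moment decays exponentially with the number of events between that moment and the target. An edge and its endpoint then stop in similar places. A search has only $O(\log N)$ steps, so it rarely stops more than $O(\log\log N)$ events from its target. Thus only the first and last $O(\log\log N)$ flips of an edge are in danger of leaving its lifetime, and we give these up.

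\paragraph{Organization of the paper.}
Section~\ref{sec:search} constructs the weights and does not involve graphs. Section~\ref{sec:count} carries out the count.

\section{Binary search with random stopping}\label{sec:search}

Fix an integer $N\ge1$. We call the elements of $[N]$ \emph{times}.

\begin{defi}[Clock]
A \emph{clock} is a nondecreasing function $f\colon\{0,\dots,N\}\to\Z$ with $f(0)=0$. It is \emph{unit-step} if $f(t)-f(t-1)\le1$ for all $t\in[N]$. A clock $h$ \emph{keeps up with} a clock $g$ if
\[ h(t)-h(s)\ \ge\ g(t)-g(s)-1\qquad\text{for all }0\le s\le t\le N. \]
\end{defi}

\begin{lem}[Weights]\label{lem:weights}
There are a number $K=O(\log\log N)$, a function $W_h\colon[N]\to\mathbb R_{\ge0}$ for every clock $h$, and a function $w_g\colon[N]\to\mathbb R_{\ge0}$ for every unit-step clock $g$, such that:
\begin{enumerate}
\item $\sum_{t}W_h(t)\le h(N)$.
\item $\sum_{t:\,0<g(t)<g(N)}w_g(t)\ge0.9\,(g(N)-K)$.
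\item If $h$ keeps up with $g$, then $W_h(t)\ge0.9\,w_g(t)$ for all $t\in[N]$.
\end{enumerate}
\end{lem}

\begin{proof}
Arrange the times in a binary search tree with $L=\lceil\log_2(N+1)\rceil$ levels. Let $k$ be the least positive integer with $0.9^k\le0.1/L$, and let $K=2k+1$. For $d\in\Z$, put $p(d)=\min\{1,0.9^d\}$. This function is nonincreasing, and $p(d)\ge0.9\,p(d-1)$.

Given a clock $f$, a target $y\in\Z$, and a tolerance $c\in\{0,1\}$, the \emph{search} starts at the root and acts as follows at each time $s$ that it visits:
\begin{itemize}
\item With probability $p(|f(s)-y|-c)$, it stops at $s$. (This is certain if $f(s)=y$.)
\item Otherwise it moves to the left child if $y<f(s)$, and to the right child if $y>f(s)$. If that child does not exist, it fails.
\end{itemize}
Let $P_f^c(y,t)$ be the probability that the search stops at $t$. Define
\[ W_h(t)=\sum_{1\le y\le h(N)}P_h^0(y,t),\qquad\qquad w_g(t)=\sum_{k<y<g(N)-k}P_g^1(y,t). \]

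\paragraph{Property 1.}
There are $h(N)$ targets, and each search stops at most once.

\paragraph{Property 2.}
Fix a target $y$ with $k<y<g(N)-k$. Since $g$ is unit-step, $g(t^*)=y$ for some time $t^*$. The search follows the path to $t^*$ and stops there at the latest, so it never fails. At a time $s$ with $g(s)\in\{0,g(N)\}$ we have $|g(s)-y|-1\ge k$, so the search stops with probability at most $0.9^k\le0.1/L$. It visits at most $L$ times. Hence, with probability at least $0.9$, it stops at a time $t$ with $0<g(t)<g(N)$. There are at least $g(N)-K$ targets.

\paragraph{Property 3.}
Fix $t$. For each proper ancestor $s$ of $t$, let $\sigma_s=1$ if $s>t$ and $\sigma_s=-1$ if $s<t$. A search that is at $s$ moves toward $t$ with probability $1-p(\sigma_s(f(s)-y)-c)$. Indeed, if $\sigma_s(f(s)-y)>0$, it moves toward $t$ unless it stops. Otherwise it never moves toward $t$, and the expression is $0$. Write the target as $y=f(t)+z$. Then $\sigma_s(f(s)-y)=|f(s)-f(t)|-\sigma_sz$ because $f$ is nondecreasing. Taking the product over the proper ancestors $s$ of $t$,
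\[ P_f^c(f(t)+z,\,t)\ =\ p(|z|-c)\prod_s\Big(1-p\big(|f(s)-f(t)|-c-\sigma_sz\big)\Big). \]
Compare the cases $(f,c)=(h,0)$ and $(f,c)=(g,1)$. Since $h$ keeps up with $g$, we have $|h(s)-h(t)|\ge|g(s)-g(t)|-1$. So each factor in the product for $h$ is at least the corresponding factor for $g$. Also $p(|z|)\ge0.9\,p(|z|-1)$. Therefore
\begin{equation}\label{eq:compare}
P_h^0(h(t)+z,\,t)\ \ge\ 0.9\,P_g^1(g(t)+z,\,t)\qquad\text{for all }z\in\Z.
\end{equation}
Finally, keeping up from $0$ to $t$ and from $t$ to $N$ gives
\[ -1\ \le\ h(t)-g(t)\ \le\ h(N)-g(N)+1. \]
So whenever $g(t)+z$ is a target in the sum defining $w_g$, we have $1\le h(t)+z\le h(N)$. Summing \eqref{eq:compare} over these $z$ proves Property 3.
\end{proof}

\section{Counting the flips}\label{sec:count}

Throughout this section, \BF runs with a threshold $\Delta\ge3\alpha-1$.

\begin{lem}\label{lem:count}
Consider $N\ge1$ consecutive resets, possibly with updates between them. Suppose that they make $F$ flips, and that $m$ edges are present during at least one of them. Then
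\[ 3\alpha N\ \le\ F\ =\ O(m\log\log N). \]
\end{lem}

\begin{proof}
The first inequality holds because each reset flips at least $\Delta+1\ge3\alpha$ edges.

Number the resets $1,\dots,N$, and let $E_t$ be the set of edges present during reset $t$. For each of the $m$ edges $e$ and each node $v$, define the clocks
\begin{align*}
g_e(t)&=\text{the number of flips of $e$ in resets $1,\dots,t$},\\
h_v(t)&=\text{twice the number of resets of $v$ among resets $1,\dots,t$}.
\end{align*}
Then $g_e$ is unit-step, $\sum_eg_e(N)=F$, and $\sum_vh_v(N)=2N$. We make two observations.
\begin{enumerate}
\item[(a)] If $0<g_e(t)<g_e(N)$, then $e\in E_t$. This is because $e$ is flipped at or before reset $t$, and again after it.
\item[(b)] If $v$ is an endpoint of $e$, then $h_v$ keeps up with $g_e$. Indeed, the flips of $e$ are made by its endpoints in alternation. So among any $j$ consecutive flips of $e$, at least $(j-1)/2$ are made by resets of $v$.
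\end{enumerate}
Take the weights from Lemma~\ref{lem:weights}. For each $t$, choose any $\alpha$-orientation of $E_t$ and compare each edge with its tail. By (b) and Property 3,
\[ 0.9\sum_{e\in E_t}w_{g_e}(t)\ \le\ \alpha\sum_vW_{h_v}(t). \]
Now sum over $t$. Using (a) and Property 2 on the left, and Property 1 on the right, we get
\[ 0.81\,(F-Km)\ \le\ 2\alpha N\ \le\ \tfrac23F. \]
Hence $F\le6Km$.
\end{proof}

It remains to replace $N$ by $n$.

\main*

\begin{proof}
Split $U$ into phases of $\alpha n$ updates, of which the last may be shorter. Suppose that $m$ edges are present at some point in a given phase. Each of them is present at its start or inserted during it, so $m\le2\alpha n$.

If the phase contains at least $N$ resets, then Lemma~\ref{lem:count}, applied to the first $N$, gives $N=O(n\log\log N)$. This forces $N=O(n^2)$. So the phase contains only $O(n^2)$ resets, and in particular \BF terminates after every update. Applied to all the resets of the phase, Lemma~\ref{lem:count} now bounds its flips by $O(m\log\log n)$.

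The first phase starts with no edges. Every later phase starts with at most $\alpha n$ edges, which we charge to the $\alpha n$ updates of the preceding phase. Thus the values of $m$ sum to at most $2|U|$, and the total number of flips is $O(|U|\log\log n)$.
\end{proof}

\end{document}
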